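\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\sh}{{\rm sh}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\rE}{{\rm E}}
\newcommand{\as}{{\rm as}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ul}{\underline}

\title{Joint eigenfunctions for the relativistic Calogero-Moser Hamiltonians
of hyperbolic type: a short proof of duality, meromorphy and asymptotics}
\author{Claude}
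\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Halln\"as and Ruijsenaars proved for $N=2$ and $N=3$ that the joint
eigenfunctions $J_N(b;x,y)$ of the hyperbolic relativistic Calogero-Moser
system obey a duality relation, are globally meromorphic, and have factorized
asymptotics. We give a short proof of these results, including the uniform
error bounds, which works for every $N$. Duality is obtained from Cauchy's
determinant and Liouville's theorem. No product formula, Plancherel theorem or
commutativity of Baxter operators is needed. Meromorphy follows from a
convexity argument on the vertices of a cube, and the asymptotics from a single
inductive estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{HR14}, Halln\"as and Ruijsenaars built joint eigenfunctions $J_N$ of
the analytic difference operators (A$\Delta$Os) of the hyperbolic relativistic
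Calogero-Moser system by adding one particle at a time. In \cite{HR18} they
proved duality, global meromorphy and factorized asymptotics for $N\le3$, and
in \cite{HR21} they obtained the asymptotics for all $N$ in a smaller coupling
range. We refer to these three papers as I, II and III. Duality for all $N$ is
due to Belousov, Derkachov, Kharchev and Khoroshkin \cite{BDKK24a,BDKK24b}.
These authors also removed the coupling restriction from the dominant
asymptotics, using an integral transformation of Rains \cite{BDKK24c}. The pole
structure for $N>3$ is quoted as a conjecture in the latter paper, and we know
of no earlier proof.

Our purpose is to derive the main results of II by simpler means. Besides
textbook analysis, we use only the properties of the hyperbolic gamma function
$G(z)=E(z)/E(-z)$ listed in Appendix~\ref{AppA}, and Bochner's tube theorem.

To state the results, let $a_+,a_->0$ and put
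\be
\alpha\equiv\frac{2\pi}{a_+a_-},\quad a\equiv\frac{a_++a_-}{2},\quad
a_s\equiv\min(a_+,a_-),\quad a_l\equiv\max(a_+,a_-).
\ee
The coupling $b$ varies over $S_a\equiv\{b\in\C\mid 0<\re b<2a\}$. We write
$\hat b\equiv2a-b$, and a hat on any other symbol means that $b$ is replaced by
$\hat b$. For a vector $x$ we set $\ul x\equiv\sum_jx_j$,
$\|x\|\equiv\max_j|x_j|$, $(\sigma x)_j\equiv x_{\sigma(j)}$, and
\be
L(x)\equiv\sum_{j<k}|\re(x_j-x_k)|,\qquad
\Pi(x)\equiv\prod_{j<k}\big(1+|\re(x_j-x_k)|\big).
\ee
For an index set $I$, the vector $x_I$ lists the $x_j$, $j\in I$, in order of
increasing index, and $\one_I$ is the indicator vector of $I$. Also,
$\one\equiv(1,\ldots,1)$.

The building blocks are the even function $K$ and the $c$-function,
\be\label{Kc}
K(t)\equiv\frac{G(t-ib/2)}{G(t+ib/2)},\qquad
c(t)\equiv K(t+i\hat b/2)=\frac{G(t+ia-ib)}{G(t+ia)},
\ee
and their products
\be
\cS(x,z)\equiv\prod_{j,k}K(x_j-z_k),\quad
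C_n(z)\equiv\prod_{1\le j<k\le n}c(z_j-z_k),\quad
W_n(z)\equiv\frac1{C_n(z)C_n(-z)}.
\ee
With $J_1(x,y)\equiv e^{i\alpha xy}$ and $N=n+1$, the eigenfunctions are
defined for $x,y\in\R^N$ by
\be\label{JN}
J_N(b;x,y)\equiv\frac{e^{i\alpha y_N\ul x}}{n!}\int_{\R^n}dz\,W_n(z)\cS(x,z)
J_n\big(b;z,(y_1-y_N,\ldots,y_n-y_N)\big).
\ee
We need three renormalizations of $J_N$. Setting
\be
\kappa\equiv\frac{G(ib-ia)}{\sqrt{a_+a_-}},\quad
\phi\equiv e^{-i\alpha b\hat b/4},\quad
F(t)\equiv E(t+ib-ia)E(-t+ib-ia),
\ee
they are
\begin{align}
\Psi_N(x,y)&\equiv\kappa^{N(N-1)/2}J_N(x,y),\\
\cP_N(x,y)&\equiv J_N(x,y)\prod_{j<k}F(x_j-x_k)\hat F(y_j-y_k),\label{PN}\\
\rE_N(x,y)&\equiv\phi^{N(N-1)/2}\frac{\Psi_N(x,y)}{C_N(x)\hat C_N(y)}.\label{EN}
\end{align}
Finally, with $u(t)\equiv-c(t)/c(-t)$, let
\be\label{Eas}
\rE_N^\as(x,y)\equiv\sum_{\sigma\in S_N}\frac{C_N(\sigma x)}{C_N(x)}
e^{i\alpha\,\sigma x\cdot y},\qquad
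\frac{C_N(\sigma x)}{C_N(x)}=
\prod_{\substack{j<k\\ \sigma^{-1}(j)>\sigma^{-1}(k)}}(-u(x_k-x_j)),
\ee
and let $d_N(y)\equiv\min_{j<k}(y_j-y_k)$ for real $y$.

\begin{theorem}\label{Main}
The following holds for every $N\ge2$.

{\rm(i)} For $b\in S_a$, $x,y\in\R^N$ and $\sigma,\tau\in S_N$, we have
\be\label{dual}
J_N(b;x,y)=G(ia-ib)^{N(N-1)}J_N(2a-b;y,x)=J_N(b;\sigma x,\tau y).
\ee

{\rm(ii)} The function $\cP_N(b;x,y)$ extends holomorphically to
$S_a\times\C^N\times\C^N$.

{\rm(iii)} Let $(r,b)\in(0,a_s)\times S_a$, and let $x\in\C^N$, $y\in\R^N$
satisfy
\be\label{region}
v_1\le\cdots\le v_N\le v_1+r,\qquad d_N(y)>0,\qquad v\equiv\im x.
\ee
Then, with $C$ continuous on $(0,a_s)\times S_a$,
\begin{align}
|(\rE_N-\rE_N^\as)(x,y)|&\le C(r,b)\,\Pi(x)\,e^{-\alpha v\cdot y}\,
e^{-\alpha(r+v_1-v_N)d_N(y)},\label{asym}\\
|\rE_N(x,y)|&\le C(r,b)\,\Pi(x)\,e^{-\alpha v\cdot y}.\label{unif}
\end{align}
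\end{theorem}

For $N=3$ this contains all four theorems proved in II. Parts (i) and (ii) are
II~Theorems 3.2 and 3.4, the case $v=0$ of \eqref{asym} is II~Theorem~3.7, and
\eqref{unif} with $r=a_s-\delta/2$ gives II~Theorem~3.8.

We now describe the proof and its debts to earlier work. Section~\ref{Sec2}
leads up to Theorem~\ref{Thm:Q}, which states that $\Psi_n$ is an eigenfunction
of the Baxter operator, the integral operator with kernel $\cS(x,z)W_n(z)$. This
is the hard part of the known proofs of duality. In II it is imported for $n=2$
from the product formulas of \cite{HR15}, along with a Plancherel theorem. In
\cite{BDKK24b} it is deduced from the commutativity of Baxter operators, which
is the subject of \cite{BDKK24a}. (The two proofs of elliptic commutativity in
\cite{RR25} use elliptic Macdonald polynomials and Rains' transformation,
respectively.)

We bypass all of these results. The Cauchy determinant that is known to give the
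kernel identities \cite{KN03,R06} also gives a first order difference equation
in the parameter of the Baxter operator. Hence the integral at issue, divided by
the expected eigenvalue, is a periodic entire function of that parameter. A
residue computation gives its limits at infinity, and Liouville's theorem
finishes the proof. Related first order equations occur in
\cite{GLO14,NS21,H24}. What appears to be new is their use to prove the
eigenvalue equation.

Section~\ref{Sec3} proves Theorem~\ref{Main} by induction on $N$. In
Subsection~\ref{Sec31} we pass from Theorem~\ref{Thm:Q} to duality by
interchanging two integrations, as in \cite{BDKK24b}. In Subsection~\ref{Sec32}
we borrow from II the idea of combining duality with the following theorem.

\begin{theorem}[Bochner \cite{B38}]\label{BThm}
If $\cB\subset\R^M$ is open and connected, then any holomorphic function on the
tube $\R^M+i\cB$ extends holomorphically to the tube over the convex hull
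of $\cB$.
\end{theorem}

Our tubes are taken in the variables $(ib,x,y)$, so their bases consist of
points $(\re b,\im x,\im y)$. Whereas II continues in $x$ through several
families of domains by means of one A$\Delta$O, we use all $N$ of them, and then
only the vertices of a cube need to be examined. In Subsection~\ref{Sec33} we
keep the contour shift of II and III. It has already been carried out in
Section~\ref{Sec2}, and one estimate now yields both the asymptotics and the
uniform bound.

\section{The integral eigenvalue equation}\label{Sec2}

Put $\gamma\equiv\alpha\,\re b/2$ and $d\mu_n(z)\equiv\kappa^nW_n(z)dz/n!$. For
$x\in\C^m$, with $m=n$ or $m=n+1$, we study
\be\label{I}
\cI(x,y,\lambda)\equiv\int_{\R^n}d\mu_n(z)\,
e^{i\alpha\lambda(\ul x-\ul z)}\cS(x,z)\Psi_n(z,y).
\ee
The case $m=n+1$ will turn out to be the recursion \eqref{JN}, and the case $m=n$
is the action of the Baxter operator on $\Psi_n$. By \eqref{Kas}, we have
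\be\label{Kb}
|K(t)|,\ |c(t)|\le Ce^{-\gamma|\re t|},\qquad |1/c(t)|\le Ce^{\gamma|\re t|},
\ee
on any closed horizontal strip that contains no pole of the function concerned.
Here and below, constants are locally uniform in $a_\pm$ and $b$.

\subsection{Bounds and residues}

One elementary estimate controls all recursive integrals in this paper.
(Estimates of this kind also play a role in III.)

\begin{lemma}\label{Lem:est}
Let $0\le\theta<2\gamma$. For all $x\in\R^{n+1}$ and all real vectors $s$ of a
given length (possibly zero), we have
\be
\int_{\R^n}dz\,\Pi(s,z)\,e^{\theta\|z\|}
\exp\Big(\gamma\Big[L(x)+L(z)-\sum_{j,k}|x_j-z_k|\Big]\Big)
\le C\,\Pi(s,x)\,e^{\theta\|x\|},
\ee
where $C$ is a continuous function of $2\gamma-\theta$.
\end{lemma}

\begin{proof}
By symmetry we may take $x_1\ge\cdots\ge x_{n+1}$ and integrate over
$z_1\ge\cdots\ge z_n$. Let $z_k'$ be the point of $[x_{k+1},x_k]$ nearest to
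$z_k$, and put $\delta\equiv\sum_k|z_k-z_k'|$. Comparing coefficients gives
\be
L(x)+L(z)=\sum_{j\le k}(x_j-z_k)+\sum_{j>k}(z_k-x_j).
\ee
Hence each pair $(j,k)$ makes a nonpositive contribution to the square bracket,
and the pairs with $j=k,k+1$ contribute $-2\delta$ in total. Moreover,
$\|z\|\le\|x\|+\delta$, and $\Pi(s,z)/\Pi(s,z')$ is at most a fixed power of
$1+\delta$. So the integrand is at most
$C\,\Pi(s,z')e^{\theta\|x\|-\eta\delta}$, where $\eta\equiv\gamma-\theta/2$.
Since $\int_{\R^n}e^{-\eta\delta}dz=\prod_k(x_k-x_{k+1}+2/\eta)$, it remains to
check that
\be
\Pi(s,z')\prod_k(1+x_k-x_{k+1})\le\Pi(s,x).
\ee
For $j<k$ we have $|z_j'-z_k'|\le x_j-x_{k+1}$. Also, $|s_j-z_k'|$ is at most
$|s_j-x_k|$ if $z_k'\ge s_j$, and at most $|s_j-x_{k+1}|$ otherwise. As the $z'_k$
are nonincreasing, no factor of $\Pi(s,x)$ is used twice.
\end{proof}

The next proposition is a variant of results in I.

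\begin{proposition}\label{Prop:hol}
The function $\Psi_N$ is continuous in $a_\pm$ and holomorphic in the tube
\be\label{tube}
b\in S_a,\qquad \max_{j,k}\im(x_j-x_k)<\re\hat b,\qquad \|\im y\|<\re b/N^2.
\ee
There it is symmetric in $x$ and satisfies
\be\label{refl}
\Psi_N(-x,-y)=\Psi_N(x,y),
\ee
\be\label{hom}
\Psi_N(x+\eta\one,y)=e^{i\alpha\eta\ul y}\Psi_N(x,y),\qquad
\Psi_N(x,y+\eta\one)=e^{i\alpha\eta\ul x}\Psi_N(x,y),
\ee
\be\label{Psib}
|\Psi_N(x,y)|\le C\,\Pi(x)\exp\big(-\gamma L(x)+\alpha N^2\|\im y\|\,\|\re x\|\big),
\ee
with $C$ independent of $\re x$ and locally bounded in the other variables.
\end{proposition}

\begin{proof}
This is clear for $N=1$. Assume it for $n=N-1$. By \eqref{hom}, the recursion
\eqref{JN} reads
\be\label{rec}
\Psi_N(x,y)=\cI(x,(y_1,\ldots,y_n),y_N).
\ee
Suppose first that $\|\im x\|<\re\hat b/2$, so that $\cS(x,z)$ has no poles for
real $z$. Then \eqref{Kb} and Lemma~\ref{Lem:est} with
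$\theta=\alpha(n^2+n)\|\im y\|$ give locally uniform convergence, and hence
continuity and holomorphy. They also give \eqref{Psib}, because $n^2+n+N=N^2$.
Symmetry in $x$ and the second relation \eqref{hom} are evident. Substituting
$z\to-z$ and $z\to z+\eta\one$ gives \eqref{refl} and the first relation
\eqref{hom} for real $\eta$. That relation persists for complex $\eta$, and it
extends $\Psi_N$ with all of these properties to \eqref{tube}.
\end{proof}

Since $L(z)\le(n-1)\sum_k|\re z_k|$, the integrand of \eqref{I} is, for fixed $x$
and real $y$, bounded by
\be\label{decay}
C\,|e^{-i\alpha\lambda\ul z}|\,\Pi(z)\exp\Big(-\gamma\sum_k|\re z_k|\Big).
\ee
For $|\im\lambda|<\re b/2$ this decays exponentially. The bound also holds on the
tails of all shifted contours in this section, which justifies the shifts.

The following expansion is found for $m=n+1$ in II~Lemma~3.6 and III~Lemma~2.3.
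We abbreviate
\be\label{f}
f(z)\equiv e^{-i\alpha\lambda\ul z}\,\Psi_n(z,y),\qquad
\rho\equiv\prod_{j=1}^ne^{-\alpha\hat b(y_j-\lambda)/2}.
\ee

\begin{lemma}\label{Lem:res}
Let $x\in\R^m$ have distinct entries, and let $y\in\R^n$,
$|\im\lambda|<\re b/2$ and $0<2\epsilon<\min(a_s,\re b,\re\hat b)$. Then
\begin{multline}\label{res}
\cI(x,y,\lambda)=\rho\,e^{i\alpha\lambda\ul x}\sum_I\
\prod_{j\in I,\,k\notin I}c(x_j-x_k)\\
\times\int_{(\R+i\epsilon)^p}d\mu_p(z)\,f(x_I,z)\prod_{\ell=1}^p
\frac{\prod_{k\notin I}c(z_\ell-x_k)}{\prod_{j\in I}c(x_j-z_\ell)},
\end{multline}
where $I$ runs over the subsets of $\{1,\ldots,m\}$ with $p\equiv n-|I|\ge0$.
\end{lemma}

\begin{proof}
Substitute $z\to z+i\hat b\one/2$ and move all contours together to
$\R-i\epsilon$. No pole is crossed, so \eqref{Kc} and \eqref{hom} give
\be
\cI=\rho\,e^{i\alpha\lambda\ul x}\int_{(\R-i\epsilon)^n}d\mu_n(z)\,f(z)
\prod_{j,\ell}c(z_\ell-x_j).
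\ee
The function $W_nf$ is symmetric, and holomorphic for $\|\im z\|\le\epsilon$.
When we move the contours one by one to $\R+i\epsilon$, we therefore cross only
the simple poles $z_\ell=x_j$. Since $W_n$ vanishes when two arguments agree, no
$x_j$ is used twice. A given set $I$ of poles arises in $n!/p!$ ways, and each
pole cancels a factor $\kappa$, by \eqref{cres}. Finally, $W_n(x_I,z)$ cancels the
factors $c(x_j-x_k)$ with $j,k\in I$ and $c(z_\ell-x_j)$ with $j\in I$. What is
left is \eqref{res}.
\end{proof}

\subsection{Difference equations}

We write
\be
\sh(t)\equiv\sinh\frac{\pi t}{a_l},\quad \ch(t)\equiv\cosh\frac{\pi t}{a_l},\quad
\ex(t)\equiv e^{2\pi t/a_l}=e^{\alpha a_st},\quad \omega\equiv e^{i\pi b/a_l},
\ee
and note that $\omega\hat\omega=-\ex(ia_s/2)$. The A$\Delta$Os with step $ia_s$
are generated by
\be
A_x(\zeta)\equiv\sum_I(-\zeta)^{|I|}V_I(x)T_I,\qquad
V_I(x)\equiv\prod_{j\in I,\,k\notin I}\frac{\sh(x_j-x_k+ib)}{\sh(x_j-x_k)},
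\ee
where $T_I$ replaces $x$ by $x+ia_s\one_I$. The reflected operator is
$A^-_z(\zeta)\equiv\sum_I(-\zeta)^{|I|}V_I(-z)T_I^{-1}$, acting on $z$. From
\eqref{Gade} we have
\be\label{Kade}
\frac{K(t+ia_s/2)}{K(t-ia_s/2)}=\frac{\ch(t-ib/2)}{\ch(t+ib/2)}
=\frac{\omega+\ex(t)}{1+\omega\,\ex(t)},\qquad
\frac{c(-t)}{c(-t-ia_s)}=\frac{\sh(t+ib)}{\sh(t)}.
\ee

The first identity below is the kernel identity that underlies I. The second one
is the key to this paper.

\begin{lemma}\label{Lem:ker}
For $x\in\C^m$ and $z\in\C^n$, the function $\cS=\cS(x,z)$ satisfies
\begin{align}
A_x(\zeta)\cS&=(1-\zeta)A^-_z(\zeta)\cS,&&m=n+1,\label{ker1}\\
A^-_z(1/\omega)\cS&=\hat\omega^n\,\ex(\ul x-\ul z)\,A^-_z(\omega)\cS,&&m=n.\label{ker2}
\end{align}
\end{lemma}

\begin{proof}
Let $m=n$, put $t_{jk}\equiv x_j-z_k+ia_s/2$, and consider the matrix
\be
M_{jk}(\zeta)\equiv\frac1{\ch(t_{jk}-ib/2)}-\frac\zeta{\ch(t_{jk}+ib/2)}.
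\ee
Cauchy's determinant formula reads
\be
D(x,z)\equiv\det M(0)=
\frac{\prod_{j<k}\sh(x_j-x_k)\sh(z_k-z_j)}{\prod_{j,k}\ch(t_{jk}-ib/2)}.
\ee
Linearity in the rows and in the columns gives
\be
\det M(\zeta)=\sum_I(-\zeta)^{|I|}D(x+ib\one_I,z)
=\sum_I(-\zeta)^{|I|}D(x,z-ib\one_I).
\ee
Dividing by $D(x,z)$ and using \eqref{Kade}, we obtain
\be\label{det}
\frac{\det M(\zeta)}{\det M(0)}=\frac{A_x(\zeta)\cS}{\cS}
=\frac{A^-_z(\zeta)\cS}{\cS}.
\ee
Now $\ch(t+ib/2)-\zeta\,\ch(t-ib/2)$ is a single exponential when
$\zeta=\omega^{\pm1}$. This yields
\be
M_{jk}(1/\omega)=-\omega^{-1}\ex(t_{jk})M_{jk}(\omega)
=\hat\omega\,\ex(x_j)M_{jk}(\omega)\ex(-z_k),
\ee
and taking determinants proves \eqref{ker2}.

Next, take the second equality \eqref{det} with $n+1$ in place of $n$, and let
$z_{n+1}\to-\infty$. On the $x$-side, the term of $I$ acquires a factor
$\omega^{-|I|}$. On the $z$-side, the terms of $I\subset\{1,\ldots,n\}$ and of
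$I\cup\{n+1\}$ tend to the $n$-variable term of $I$, multiplied by
$\omega^{-|I|}$ and by $-\zeta\omega^{-|I|-1}$, respectively. This is
\eqref{ker1} with $\zeta/\omega$ in place of $\zeta$.
\end{proof}

Integrating the two identities gives the joint eigenvalue equations of I and the
announced first order equation.

\begin{proposition}\label{Prop:ade}
Let $x,y\in\R^n$ and $0<\re b<a_l$. Then
\be\label{ade}
A_x(\zeta)\Psi_n(x,y)=\prod_{j=1}^n\big(1-\zeta\,\ex(-y_j)\big)\cdot\Psi_n(x,y).
\ee
If moreover $\re b>a_s$ and $\lambda\in\R$, then
\begin{multline}\label{TQ}
\cI(x,y,\lambda+ia_s/2)\prod_{j=1}^n\big(1+\hat\omega\,\ex(\lambda-y_j)\big)\\
=\cI(x,y,\lambda-ia_s/2)\prod_{j=1}^n\big(\hat\omega+\ex(\lambda-y_j)\big).
\end{multline}
\end{proposition}

\begin{proof}
Equation \eqref{ade} is trivial for $n=1$. We assume it for $n$, and deduce
\eqref{ade} for $n+1$ and \eqref{TQ} for $n$. In either equation, a translation
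of $x$ along $\one$ multiplies all terms by the same factor. Thus we may take
$\im x_j=-a_s/2$ for all $j$ instead. Note that $a_s<\re\hat b$.

We claim that for $m=n,n+1$ and $|\im\lambda|<\re b/2$ the function \eqref{f}
satisfies
\be\label{adj}
\int_{\R^n}d\mu_n\,f\,A^-_z(\zeta)\cS=\int_{\R^n}d\mu_n\,\cS\,A_z(\zeta)f
=\prod_{j=1}^n\big(1-\zeta\,\ex(\lambda-y_j)\big)\int_{\R^n}d\mu_n\,\cS f.
\ee
The second equality follows from \eqref{ade}. For the first, shift
$z\to z-ia_s\one_I$ in the integral of $W_nV_I\,\cS\,T_If$. By \eqref{Kade}, a
pair $j\in I$, $k\notin I$ contributes to $W_nV_I$ the factor
\be
1/c(t)c(-t-ia_s),\qquad t=z_j-z_k.
\ee
This factor is holomorphic for $-a_s\le\im t\le0$, and the shift has the same
effect on it as $t\to-t$. The other pairs are unaffected. Since
$a_s<\re\hat b$, the functions $\cS$ and $T_If$ stay holomorphic during the shift.
We thus arrive at the integral of $W_nV_I(-z)\,f\,T_I^{-1}\cS$, as claimed.

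Combining \eqref{ker1}, \eqref{adj} with $\lambda=0$, and \eqref{rec}, we get
\eqref{ade} for $\Psi_{n+1}(x,(y,0))$. The general case follows from \eqref{hom}.
To get \eqref{TQ}, multiply \eqref{ker2} by
$e^{i\alpha(\lambda+ia_s/2)(\ul x-\ul z)}\Psi_n(z,y)$ and integrate against
$d\mu_n$. On the right, the factor $\ex(\ul x-\ul z)$ turns $\lambda+ia_s/2$ into
$\lambda-ia_s/2$. Now apply \eqref{adj} to both sides and use
$\omega\hat\omega=-\ex(ia_s/2)$.
\end{proof}

\subsection{The eigenvalue}

We can now give the short proof of \cite[Theorem~4]{BDKK24b} for positive periods
and real variables.

\begin{theorem}\label{Thm:Q}
For $b\in S_a$, $x,y\in\R^n$ and $\lambda\in\R$, we have
\be\label{Q}
\cI(x,y,\lambda)=\prod_{j=1}^n\hat K(\lambda-y_j)\cdot\Psi_n(x,y).
\ee
\end{theorem}

\begin{proof}
By \eqref{decay}, both sides are holomorphic in $b$ and continuous in
$(a_+,a_-,x)$. So we may assume that $a_s<\re b<a_l$ and that the $x_j$ are
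distinct. The ratio
\be
Q(\lambda)\equiv\cI(x,y,\lambda)\Big/\prod_{j=1}^n\hat K(\lambda-y_j)
\ee
is holomorphic in the strip $|\im\lambda|<\re b/2$, whose width exceeds $a_s$. By
\eqref{TQ} and \eqref{Kade} it has period $ia_s$, so it extends to an entire
function.

Let $\re\lambda\to-\infty$ with $|\im\lambda|\le a_s/2$. By \eqref{Kas}, the
denominator of $Q$ is asymptotic to $\rho$. In \eqref{res}, the term with $p=0$
equals $\rho\,\Psi_n(x,y)$, and by \eqref{decay} the others are
$O(|\rho|e^{\alpha\epsilon\re\lambda})$. Hence $Q(\lambda)\to\Psi_n(x,y)$,
uniformly in $\im\lambda$. The same holds for $\re\lambda\to\infty$, since
\eqref{refl} shows that $Q$ is invariant under
$(x,y,\lambda)\to(-x,-y,-\lambda)$. By Liouville's theorem, $Q$ is the constant
$\Psi_n(x,y)$.
\end{proof}

\section{The step from $N-1$ to $N$}\label{Sec3}

For $N=1$ the assertions of Theorem~\ref{Main} are trivial, as
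$\cP_1=\rE_1=\rE_1^\as=e^{i\alpha xy}$. Throughout this section we assume them for
$n=N-1$.

\subsection{Invariance properties and a duality relation}\label{Sec31}

Since $\hat\kappa/\kappa=G(ia-ib)^2$, the duality relation amounts to
$\Psi_N(x,y)=\hat\Psi_N(y,x)$.

\begin{proof}[Proof of Theorem~\ref{Main}\,{\rm(i)}]
Write the arguments of $\Psi_N$ as $(x,\xi)$ and $(y,\lambda)$, with
$x,y\in\R^n$. In the integrand of \eqref{rec} we have
$\cS((x,\xi),z)=\cS(x,z)\prod_kK(\xi-z_k)$. Duality for $\Psi_n$ and
Theorem~\ref{Thm:Q} with coupling $\hat b$ give
\be
\prod_{k=1}^nK(\xi-z_k)\cdot\Psi_n(z,y)=\int_{\R^n}d\hat\mu_n(q)\,
e^{i\alpha\xi(\ul y-\ul q)}\hat\cS(y,q)\Psi_n(z,q).
\ee
Therefore
\begin{multline}\label{double}
\Psi_N((x,\xi),(y,\lambda))=e^{i\alpha\xi\lambda}
\int_{\R^n}d\mu_n(z)\int_{\R^n}d\hat\mu_n(q)\,
e^{i\alpha\lambda(\ul x-\ul z)+i\alpha\xi(\ul y-\ul q)}\\
\times\cS(x,z)\hat\cS(y,q)\Psi_n(z,q).
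\end{multline}
From \eqref{unif} for $\rE_n$, the bounds \eqref{Kb} and symmetry in $q$, we have
\be
|W_n(z)\hat W_n(q)\Psi_n(z,q)|\le C\,\Pi(z)\,e^{\gamma L(z)+\hat\gamma L(q)}.
\ee
As in \eqref{decay}, the double integral thus converges absolutely. By Fubini's
theorem and duality for $\Psi_n$, the right side of \eqref{double} is unchanged
when $(b,x,\xi)$ and $(\hat b,y,\lambda)$ are swapped. This is duality for
$\Psi_N$. It carries the symmetry in the first argument over to the second.
\end{proof}

\subsection{Global meromorphy}\label{Sec32}

Let $\lambda_k(y)$ be the $k$th elementary symmetric function of
$\ex(-y_1),\ldots,\ex(-y_N)$. In terms of $\cP_N$, the equations \eqref{ade} read
\be\label{Pade}
\sum_{|J|=k}\cV_J(x)\cP_N(x+ia_s\one_J,y)=\lambda_k(y)\cP_N(x,y),\qquad
k=1,\ldots,N,
\ee
where
\be
\cV_J(x)\equiv\prod_{j\in J,\,\ell\notin J}
\frac{\nu(x_j-x_\ell)}{\sh(x_j-x_\ell)},\qquad
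\nu(t)\equiv\sh(t+ib)\frac{F(t)}{F(t+ia_s)}.
\ee
By \eqref{Ez}, the ratio $F(t)/F(t+ia_s)$ has simple poles at
$t=-ib+i(j+1)a_l$ and zeros at $t=-i\hat b-ija_l$, where $j=0,1,2,\ldots$. Hence
$\nu$ is holomorphic in $(b,t)\in S_a\times\C$ and has no zeros with $\im t\ge0$.

Call a set in $(0,2a)\times\R^N\times\R^N$ admissible if it is open and convex,
contains $(0,2a)\times\{0\}\times\{0\}$, and $\cP_N$ extends holomorphically to
the tube over it. Proposition~\ref{Prop:hol} provides such a set. Any two
extensions agree on the intersection of their tubes, which is connected. By
Theorem~\ref{BThm}, the convex hull of all admissible sets is thus a largest
admissible set $\cB$.

By maximality and part (i), $\cB$ is invariant under permutations of $\im x$ and
under $(\beta,v,w)\mapsto(2a-\beta,w,v)$. Also, each equation \eqref{Pade} holds
wherever all of its arguments lie over $\cB$, because this condition defines a
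convex tube that contains the points covered by Proposition~\ref{Prop:ade}.

\begin{proof}[Proof of Theorem~\ref{Main}\,{\rm(ii)}]
Fix $\beta\in(0,a_l)$, and consider the open convex set
$B\equiv\{v\in\R^N\mid(\beta,v,0)\in\cB\}$. Let $R$ be the supremum of the $R'$
with $[0,R']^N\subset B$. By \eqref{tube} we have $R\ge2a-\beta>a_s$. Suppose that
$R$ is finite. We show by induction on $|I|$ that every vertex $R\one_I$ of
$[0,R]^N$ lies in $B$. Then $B$ contains a larger cube, which is a contradiction.

The case $I=\emptyset$ is clear. Let $|I|=k\ge1$ and
$v\equiv(R-a_s)\one_I\in B$. If $|J|=k$ and $J\ne I$, then the coordinates of
$v+a_s\one_J$ equal $R$ on $I\cap J$ and lie in $[0,R)$ elsewhere. Consequently,
\be
v+a_s\one_J=(1-\theta)R\one_{I\cap J}+\theta v',\qquad
0<\theta<1,\quad v'\in[0,R]^N\subset\overline B,
\ee
for $\theta$ close to $1$. Since $R\one_{I\cap J}\in B$ by induction, we get
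$v+a_s\one_J\in B$.

Now solve \eqref{Pade} for the term $J=I$:
\be\label{solve}
\cP_N(x+ia_s\one_I,y)=\frac1{\cV_I(x)}\Big(\lambda_k(y)\cP_N(x,y)
-\sum_{|J|=k,\,J\ne I}\cV_J(x)\cP_N(x+ia_s\one_J,y)\Big).
\ee
We claim that the right side is holomorphic in the tube over a small ball around
$(\beta,v,0)$. We have just seen that its $\cP_N$-factors are. The $\nu$-factors
of $\cV_I$ do not vanish there, since $R>a_s$. The $\sh$-factors of $1/\cV_I$
cancel all denominators $\sh(x_j-x_\ell)$ with exactly one index in $I$. For the
other pairs $\im(x_j-x_\ell)$ is small, so they cause at most a simple pole along
$x_j=x_\ell$. But the right side is symmetric in such $x_j$ and $x_\ell$, which
rules out a simple pole. This proves the claim.

Thus \eqref{solve} continues $\cP_N$ to the tube over the union of $\cB$ and a
ball around $(\beta,R\one_I,0)\in\overline\cB$. By Theorem~\ref{BThm} and
maximality, this ball lies in $\cB$. This completes the induction, so $R=\infty$.

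As $B$ is convex and also contains the line $\R\one$, we have $B=\R^N$. Hence
$\cB$ contains $(\beta,v,0)$ and, by duality, $(2a-\beta,0,w)$, for all
$v,w\in\R^N$ and all small $\beta>0$. The convex hull of these points is
$(0,2a)\times\R^N\times\R^N$.
\end{proof}

It follows that \eqref{dual}, \eqref{refl} and \eqref{hom} hold globally, as
identities between meromorphic functions.

\subsection{Asymptotics}\label{Sec33}

We first record some facts about the region \eqref{region}. The function
\be
\frac1{F(t)c(t)}=\frac{G(t+ia)}{E(t+ib-ia)E(t+ia-ib)}
\ee
has no poles for $-2a<\im t\le0$. By part (ii), $\rE_N$ is therefore holomorphic
near each point of \eqref{region}, and likewise for $\rE_n$. By
Appendix~\ref{AppA}, $u(t)$ is holomorphic and bounded for $0\le\im t\le r$. So
the ratios $C_N(\sigma x)/C_N(x)$ are holomorphic and bounded on \eqref{region}.
Since $v$ and $y$ are oppositely ordered, we have $\sigma v\cdot y\ge v\cdot y$,
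whence
\be\label{Easb}
|\rE_N^\as(x,y)|\le Ce^{-\alpha v\cdot y}.
\ee
In particular, \eqref{unif} follows from \eqref{asym}. All constants in this
subsection are independent of $x,y$ and locally bounded in $(r,b)$, so they have
continuous majorants.

\begin{proof}[Proof of Theorem~\ref{Main}\,{\rm(iii)}]
Both $\rE_N$ and $\rE_N^\as$ satisfy \eqref{hom}, so we may take $v_1=0$ and
$y=(y',0)$. Then $y_j\ge d\equiv d_N(y)$ for $j\le n$. Put
$r'\equiv(r+a_s)/2$. We claim that
\begin{multline}\label{Erep}
\rE_N(x,y)=H(y)\sum_{|I|\le n}\frac{C_N(x_I,x_{I^c})}{C_N(x)}\,\frac{\kappa^p}{p!}\\
\times\int_{(\R+ir')^p}dz\,
\frac{\prod_{\ell=1}^p\prod_{k\notin I}c(z_\ell-x_k)}{C_{p+1}(x_{I^c})C_p(-z)}\,
\rE_n((x_I,z),y'),
\end{multline}
where $I\subset\{1,\ldots,N\}$, $p=n-|I|$, and
\be\label{H}
H(y)\equiv\prod_{j=1}^n\frac{\phi\,e^{-\alpha\hat by_j/2}}{\hat c(y_j)}
=1+O(e^{-\alpha rd}).
\ee
The estimate in \eqref{H} holds for all $d>0$, by \eqref{Kas} and \eqref{Kb}.

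For real $x$ and with $\epsilon$ in place of $r'$, formula \eqref{Erep} is just
\eqref{res} with $\lambda=0$, rewritten by means of \eqref{rec} and \eqref{EN}.
(Coinciding $x_j$ are covered by continuity.) Its integrands are holomorphic as
long as $0=v_1\le\cdots\le v_N<\im z_1=\cdots=\im z_p<a_s$. They decay
exponentially there, by \eqref{Kb} and the bound \eqref{unif} for $\rE_n$. So we
may move the contours together to $\R+ir'$. We may then continue both sides
analytically along $\re x+\zeta v$, $0\le\im\zeta\le1$. At $\zeta=i$ this gives
the claim.

It remains to compare the terms in \eqref{Erep} with
\be
\Theta\equiv\Pi(x)\,e^{-\alpha v\cdot y}\,e^{-\alpha(r-v_N)d}.
\ee
Let $w\equiv\im(x_I,z)$. Since the $v_j$ are nondecreasing and less than $r'$, we
have $w_j\ge v_j$ for all $j\le n$.

If $p\ge1$, then moreover $w_n-v_n\ge r-v_N$, so that
$w\cdot y'\ge v\cdot y+(r-v_N)d$. We bound $\rE_n$ by \eqref{unif}, with $r'$ in
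place of $r$, and the $c$-functions by \eqref{Kb}. Lemma~\ref{Lem:est}, applied
to $\re x_{I^c}$ with $s=\re x_I$ and $\theta=0$, then shows that the term is
$O(\Theta)$.

If $p=0$, there is no integral. We have $w\cdot y'\ge v\cdot y$ and
$w_n-w_1\le v_N$, and the gaps between the entries of $y'$ are at least $d$. By
\eqref{asym} for $\rE_n$, replacing $\rE_n$ by $\rE_n^\as$ thus causes an error
$O(\Theta)$. Sorting the permutations in \eqref{Eas} by the value of $\sigma(N)$,
we find
\be
\sum_{|I|=n}\frac{C_N(x_I,x_{I^c})}{C_N(x)}\rE_n^\as(x_I,y')=\rE_N^\as(x,y).
\ee

Altogether, $\rE_N=H\cdot(\rE_N^\as+O(\Theta))$. By \eqref{H} and \eqref{Easb},
this gives \eqref{asym}. The induction step is complete, and so is the proof of
Theorem~\ref{Main}.
\end{proof}

\appendix

\section{The hyperbolic gamma function}\label{AppA}

The following facts come from \cite{R97} and \cite[Appendix~A]{R99}; see also
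Appendix~A of I and of II. We have $G(z)=E(z)/E(-z)$, where $E$ is entire and its
zeros, counted with multiplicity, are
\be\label{Ez}
z=ia+ip_{jk},\qquad p_{jk}\equiv ja_++ka_-,\qquad j,k=0,1,2,\ldots.
\ee
Furthermore,
\be\label{Gade}
\frac{G(z+ia_s/2)}{G(z-ia_s/2)}=2\cosh\frac{\pi z}{a_l},\qquad
\lim_{z\to0}zG(-z-ia)=\frac{\sqrt{a_+a_-}}{2\pi i}.
\ee

Consequently, the poles of $K$ lie among the points $\pm i(\hat b/2+p_{jk})$, and
its zeros among $\pm i(a+b/2+p_{jk})$. The poles of $c$ lie among $ip_{jk}$ and
$-i\hat b-ip_{jk}$, and its zeros among $ib+ip_{jk}$ and $-2ia-ip_{jk}$. The pole
of $c$ at the origin is simple, with
\be\label{cres}
2\pi i\,{\rm Res}_{t=0}\,c(t)=1/\kappa.
\ee

For $|\im z|<a$ and $0<r<a_s$, the defining integral of $G$ can be written as
\be
\ln G(z)=-\frac{i\alpha z^2}4-\frac{i\pi}{24}\Big(\frac{a_+}{a_-}+\frac{a_-}{a_+}\Big)
+\frac14\int_{\R+i\alpha r/2}\frac{e^{2itz}\,dt}{t\sinh(a_+t)\sinh(a_-t)}.
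\ee
The last term is $O(e^{-\alpha r\re z})$. Using \eqref{Gade} to reach other values
of $\im z$, and $G(-z)=1/G(z)$, we obtain for $\re t\to\pm\infty$
\be\label{Kas}
\begin{split}
K(t)&=e^{\mp\alpha bt/2}\big(1+O(e^{-\alpha r|\re t|})\big),\\
c(t)&=\phi^{\pm1}e^{\mp\alpha bt/2}\big(1+O(e^{-\alpha r|\re t|})\big),
\end{split}
\ee
locally uniformly in $a_\pm$, $b$, $r$ and $\im t$.

\end{document}
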